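\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[A short proof of nonretractability from the bidual]{A Short Proof That a Space with a Schauder Basis Need Not Be a Uniform Retract of Its Bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We define an explicit norm on triangular arrays for which the unit vectors are a bimonotone basis of the completion $X$, and show that no retraction from $B_{X^{**}}$ onto $B_X$ is uniformly continuous. This gives a short proof of a theorem of Acuaviva. Beyond textbook functional analysis, it uses only Ramsey's theorem.
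\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and organisation}\label{sec:introduction}

The question whether a Banach space must be a Lipschitz retract of its bidual goes back to Lindenstrauss \cite{Lindenstrauss1964}. Kalton \cite{Kalton2011} found a nonseparable space for which there is not even a uniformly continuous retraction between the unit balls. He also showed that the answer is positive for spaces with an unconditional finite-dimensional decomposition \cite{Kalton2012}. The general separable case was decided in 2026 by Acuaviva \cite[Theorem~1.1]{Acuaviva2026}.

\begin{theorem}[Acuaviva]\label{thm:main}
Over either scalar field, some separable Banach space $X$ has a bimonotone Schauder basis and admits no uniformly continuous retraction from $B_{X^{**}}$ onto $B_X$. For this space, no retraction from $X^{**}$ onto $X$ is uniformly continuous, and so none is Lipschitz.
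\end{theorem}

Acuaviva applies Kalton's renorming method to the summation quotient from $(\bigoplus_m\ell_\infty^m)_{\ell_1}$ onto $c_0$. A retraction produces an approximate section of this quotient, and an iteration makes the section exact. After a stable renorming, this contradicts the theorem that $B_{c_0}$ does not embed uniformly into a stable space \cite{Raynaud1983,Kalton2004}. To obtain a basis, he constructs a finite-dimensional decomposition of an auxiliary $c_0$-sum, applies Pe{\l}czy\'nski's embedding theorem \cite{Pelczynski1971}, and transfers the conclusion to a renorming of the larger space. More recently, Su\'arez de la Fuente \cite{Suarez2026} obtained separable $\mathcal L_\infty$ counterexamples from the Bourgain--Pisier construction. He excludes approximate sections by means of Kalton's property~$Q$ \cite{Kalton2007}, a concentration property for maps on interlacing graphs.

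We prove Theorem~\ref{thm:main} directly, for one explicit space whose basis is bimonotone by definition. The proof needs no embedding or nonembedding theorem, no correction of sections, no auxiliary sum and no transfer argument. Its nonlinear part is a single lemma about measures on $\N$, which we prove in full.

\subsection{Idea of the proof and organisation}
The elements of $X$ are triangular arrays. The norm controls the diagonal and the weighted variation from one row to the next. Two features of this norm are played against each other.

First, every column tends to zero, so a large diagonal entry in row $j$ forces some variation from row $j$ onwards. Secondly, an array with finitely many nonzero columns, each of them constant, gives an element of $X^{**}$. This element is close to $X$ if the columns have small weight, so a uniformly continuous retraction almost preserves its diagonal. The variation of its image is then a measure on $\N$ which depends uniformly continuously on the diagonal and has a definite mass beyond each large diagonal entry. Ramsey's theorem rules out such a family of measures.

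The ideas come from the following sources. Our norm is a weighted form of the norms in \cite{Acuaviva2026}, written in other coordinates (see Remark~\ref{rem:comparison}). The comparison of a bidual lifting with nearby points of the space is also taken from that paper, which follows \cite{Kalton2011}. Testing on sums of summing basis vectors indexed by interlaced sets is Kalton's method \cite{Kalton2007}, and Lemma~\ref{lem:ramsey} is a form of the known property~$Q$ of $\ell_1$. As noted above, property~$Q$ is applied to this problem in \cite{Suarez2026}. What we add is the choice of coordinates and weights, which yields the basis and the lifting at once, and the reduction to scalar measures, for which one colouring suffices.

Section~\ref{sec:preliminaries} contains the lemma on measures. Section~\ref{sec:space} defines $X$ and verifies the two features above. Section~\ref{sec:counterexample} proves the theorem.

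\section{Notation and a preliminary result}\label{sec:preliminaries}

Scalars may be real or complex. We write $B_X$ for the closed unit ball of $X$ and regard $X$ as a subspace of $X^{**}$. A basis is \emph{bimonotone} if the coordinate projection onto each interval of indices is contractive. The finitely supported scalar functions on a set $J$ form the space $c_{00}(J)$. We view the nonnegative cone $\ell_1^+$ of $\ell_1$ as the set of finite measures on $\N$, so that $\mu[p,q)=\sum_{p\leq m<q}\mu(m)$.

Let $[J]^k$ be the family of $k$-element subsets of $J\subseteq\N$. Two sets $A=\{a_1<\dots<a_k\}$ and $B=\{b_1<\dots<b_k\}$ are \emph{interlaced} if
\[
 a_1<b_1<a_2<b_2<\dots<a_k<b_k.
\]
Ramsey's theorem \cite{Ramsey1930} states that if $J$ is infinite and $[J]^r$ is coloured with finitely many colours, then $[M]^r$ is monochromatic for some infinite $M\subseteq J$.

\begin{lemma}\label{lem:ramsey}
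Let $J\subseteq\N$ be infinite, $k\in\N$ and $c>0$. For each $A\in[J]^k$, let $\mu_A\in\ell_1^+$ satisfy
\[
 \norm{\mu_A}_1\leq1\qquad\text{and}\qquad\mu_A[\min A,\infty)\geq c.
\]
Then $\norm{\mu_A-\mu_B}_1\geq c/2$ for some interlaced $A,B\in[J]^k$.
\end{lemma}

\begin{proof}
Put $\eta=c/(4k+2)$. Colour each $C=\{n_0<\dots<n_k\}\in[J]^{k+1}$ by the list of numbers
\[
 \mu_{C\setminus\{n_i\}}[n_i,\infty)\qquad(0\leq i\leq k),
\]
each rounded down to a multiple of $\eta$. There are finitely many colours, so for some infinite $M\subseteq J$ all members of $[M]^{k+1}$ have the same colour $(t_0,\dots,t_k)$. This means that
\begin{equation}\label{eq:homogeneous}
 t_i\leq\mu_A[p,\infty)<t_i+\eta
\end{equation}
whenever $A\in[M]^k$, $p\in M\setminus A$, and exactly $i$ elements of $A$ lie below $p$. Taking $p<\min A$ gives $t_0>c-\eta$. Fixing $A$ and letting $p\to\infty$ gives $t_k=0$.

Now choose elements
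\[
 p_1<a_1<q_1<b_1<\dots<p_k<a_k<q_k<b_k
\]
of $M$, and put $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$. The set $A$ has $i-1$ elements below $p_i$ and $i$ elements below $q_i$, whereas $B$ has $i-1$ elements below each. By \eqref{eq:homogeneous},
\[
 \mu_A[p_i,q_i)\geq t_{i-1}-t_i-\eta
 \qquad\text{and}\qquad
 \mu_B[p_i,q_i)\leq\eta.
\]
The intervals $[p_i,q_i)$ are disjoint, so
\[
 \norm{\mu_A-\mu_B}_1\geq\sum_{i=1}^k(t_{i-1}-t_i-2\eta)
 \geq c-(2k+1)\eta=\frac c2.\qedhere
\]
\end{proof}

\section{A space of triangular arrays}\label{sec:space}

Fix positive weights $(w_j)_{j\in\N}$ among which each of $1,\frac12,\frac13,\dots$ occurs infinitely often. Let
\[
 \Delta=\{(m,j)\in\N^2:j\leq m\},
\]
where $m$ indexes the rows and $j$ the columns. Order $\Delta$ row by row:
\[
 (1,1),\ (2,1),\ (2,2),\ (3,1),\ \dots.
\]
For a finite interval $I$ in this order, let $P_I$ be the projection that sets the entries outside $I$ to zero. For $y\in c_{00}(\Delta)$, define
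\begin{align*}
 d_m(y)&=\max_{j\leq m}\,w_j|y_{m,j}-y_{m+1,j}|,\\
 N(y)&=\max\Bigl\{\max_j|y_{j,j}|,\ \sum_{m=1}^\infty d_m(y)\Bigr\},\\
 \norm{y}&=\max_I N(P_Iy).
\end{align*}
Telescoping down column $j$ gives
\begin{equation}\label{eq:telescope}
 w_j|y_{l,j}|\leq\sum_{m\geq l}d_m(y)\qquad(l\geq j).
\end{equation}
Hence $N$ and $\norm{\cdot}$ are norms, and clearly $N\leq\norm{\cdot}$. Let $X$ be the completion of $c_{00}(\Delta)$ under $\norm{\cdot}$.

\begin{proposition}\label{prop:basis}
The unit vectors form a bimonotone Schauder basis of $X$. There is a $1$-Lipschitz map $D\colon X\to\ell_1^+$ with $D(0)=0$ such that the coefficients of every $y\in X$ satisfy
\begin{equation}\label{eq:diagonal}
 |y_{j,j}|\leq\norm{y}
 \qquad\text{and}\qquad
 w_j|y_{j,j}|\leq D(y)[j,\infty)\qquad(j\in\N).
\end{equation}
\end{proposition}

\begin{proof}
The intersection of two intervals is an interval, so every $P_I$ is contractive. This proves the first assertion. For $y\in c_{00}(\Delta)$, put $D(y)=(d_m(y))_{m\in\N}$. Since each $d_m$ is a seminorm,
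\[
 \norm{D(y)-D(y')}_1\leq\sum_m d_m(y-y')\leq\norm{y-y'}.
\]
Thus $D$ extends to a $1$-Lipschitz map from $X$ to $\ell_1^+$. The inequalities \eqref{eq:diagonal} hold on $c_{00}(\Delta)$ by the definition of the norm and \eqref{eq:telescope}, and on $X$ by continuity.
\end{proof}

We next realise arrays with constant columns in the bidual.

\begin{proposition}\label{prop:lifting}
Let $\eps\in\{\frac14,\frac15,\dots\}$, let $J=\{j:w_j=\eps\}$, and give $c_{00}(J)$ the supremum norm. There is a linear contraction $S\colon c_{00}(J)\to X^{**}$ such that, whenever $\norm{x}_\infty\leq1$, some $v\in B_X$ satisfies
\[
 \norm{Sx-v}\leq4\eps
 \qquad\text{and}\qquad
 v_{j,j}=x_j\quad(j\in J).
\]
\end{proposition}

\begin{proof}
Extend $x\in c_{00}(J)$ by zero to $\N$. For a finite interval $I\subseteq\Delta$, let $T_Ix$ be the array with entry $x_j$ at each $(m,j)\in I$ and zero elsewhere. Its entries in column $j$ are $0$ or $x_j$, so $d_m(T_Ix)\leq\eps\norm{x}_\infty$ for all $m$.

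Suppose that $I$ begins in row $r$ and ends in row $s$. If $m\notin\{r-1,r,s-1,s\}$, then rows $m$ and $m+1$ are both contained in $I$ or both disjoint from it, and $d_m(T_Ix)=0$. Therefore $\sum_m d_m(T_Ix)\leq4\eps\norm{x}_\infty$ for every $I$. As $P_{I'}T_I=T_{I'\cap I}$, we obtain
\[
 \norm{T_Ix}\leq\max\bigl(\{4\eps\norm{x}_\infty\}\cup\{|x_j|:(j,j)\in I\}\bigr)\leq\norm{x}_\infty.
\]

Write $T_l$ for $T_I$ when $I$ consists of the first $l$ rows. Fix a free ultrafilter $\mathcal U$ on $\N$. By weak star compactness,
\[
 Sx=w^*\text{-}\lim_{l\to\mathcal U}T_lx
\]
defines a linear contraction into $X^{**}$. Given $x$ with $\norm{x}_\infty\leq1$, choose $n$ such that $x_j=0$ for $j>n$, and put $v=T_nx$. Then $v\in B_X$ has diagonal $x$. For $l>n$, we have $T_lx-v=T_Ix$, where $I$ consists of rows $n+1,\dots,l$. This array has zero diagonal, so $\norm{T_lx-v}\leq4\eps$. Passing to the weak star limit gives $\norm{Sx-v}\leq4\eps$.
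\end{proof}

\section{The uniform obstruction}\label{sec:counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:basis}, $X$ has a bimonotone basis and is therefore separable. Suppose that $R\colon B_{X^{**}}\to B_X$ is a uniformly continuous retraction, and let
\[
 \omega(t)=\sup\{\norm{R(z)-R(z')}:z,z'\in B_{X^{**}},\ \norm{z-z'}\leq t\}.
\]
Choose $\eps\in\{\frac14,\frac15,\dots\}$ with $\omega(4\eps)\leq\frac12$, and take $J$ and $S$ from Proposition~\ref{prop:lifting}. The set $J$ is infinite by the choice of weights.

Fix $k\in\N$. For $A\in[J]^k$, put
\[
 x^A=\frac1k\sum_{a\in A}\mathbf 1_{J\cap[1,a]},
 \qquad y^A=R(Sx^A),
 \qquad \mu_A=D(y^A).
\]
Here $\norm{x^A}_\infty=1$, so $y^A$ is defined and $\norm{\mu_A}_1\leq1$. Let $j=\min A$. Since $x^A_j=1$, Proposition~\ref{prop:lifting} gives $v\in B_X$ with $v_{j,j}=1$ and $\norm{Sx^A-v}\leq4\eps$. As $R(v)=v$, we have $\norm{y^A-v}\leq\frac12$. The two inequalities in \eqref{eq:diagonal} now give, in turn,
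\[
 |y^A_{j,j}|\geq\frac12
 \qquad\text{and}\qquad
 \mu_A[\min A,\infty)\geq\frac\eps2.
\]

By Lemma~\ref{lem:ramsey}, there are interlaced $A,B\in[J]^k$ with $\norm{\mu_A-\mu_B}_1\geq\eps/4$. For these sets,
\[
 x^B-x^A=\frac1k\sum_{i=1}^k\mathbf 1_{J\cap(a_i,b_i]}
\]
has norm $1/k$, because the intervals $(a_i,b_i]$ are disjoint. Since $D$ and $S$ are $1$-Lipschitz,
\[
 \frac\eps4\leq\norm{\mu_A-\mu_B}_1\leq\norm{y^A-y^B}\leq\omega(1/k).
\]
The number $\eps$ does not depend on $k$, so this contradicts the uniform continuity of $R$.

For the last assertion, recall that $y\mapsto y/\max\{1,\norm{y}\}$ is a $2$-Lipschitz retraction of $X$ onto $B_X$. Applied after a uniformly continuous retraction of $X^{**}$ onto $X$, it would produce on $B_{X^{**}}$ a map of the kind just excluded.
\end{proof}

\begin{remark}\label{rem:comparison}
The relation with \cite{Acuaviva2026} is as follows. For $y\in c_{00}(\Delta)$, the row differences $u_m=(y_{m,j}-y_{m+1,j})_{j\leq m}\in\ell_\infty^m$ add up to the diagonal of $y$. If all weights were equal to $2^{-n}$, we would have
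\[
 N(y)=\max\Bigl\{\Bigl\|\sum_m u_m\Bigr\|_\infty,\ 2^{-n}\sum_m\norm{u_m}_\infty\Bigr\}.
\]
This is the norm of Acuaviva's space $Y_n$, and truncation to the first $l$ rows is his projection $A_l$. Taking the entries of $y$ as coordinates removes the need for Pe{\l}czy\'nski's theorem. Letting the weight depend on the column removes the need for the $c_0$-sum of the spaces $Y_n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Acuaviva2026}
A.~Acuaviva, \emph{A separable Banach space with a Schauder basis which is not a Lipschitz retract of its bidual}, arXiv preprint, July 2026.

\bibitem{Kalton2004}
N.~J.~Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{Kalton2007}
N.~J.~Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem{Kalton2011}
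N.~J.~Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. \textbf{212} (2011), 53--69.

\bibitem{Kalton2012}
N.~J.~Kalton, \emph{The uniform structure of Banach spaces}, Math. Ann. \textbf{354} (2012), 1247--1288.

\bibitem{Lindenstrauss1964}
J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{Pelczynski1971}
A.~Pe{\l}czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. \textbf{40} (1971), 239--243.

\bibitem{Ramsey1930}
F.~P.~Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{Raynaud1983}
Y.~Raynaud, \emph{Espaces de Banach superstables, distances stables et hom\'eomorphismes uniformes}, Israel J. Math. \textbf{44} (1983), 33--52.

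\bibitem{Suarez2026}
J.~Su\'arez de la Fuente, \emph{Separable $\mathcal L_\infty$-spaces with Kalton's property $Q$}, arXiv:2611.12764, 2026.

\end{thebibliography}

\end{document}
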